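\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,indentfirst,changepage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\hat{\mathbb{R}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\diam}{\operatorname{diam}}

\title{On the Sto\"ilow factorisation of quasimeromorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{adjustwidth}{1cm}{1cm}
\textbf{Abstract.} Martin and Peltonen extended Sto\"ilow's theorem to higher dimensions by showing that every quasiregular self-map of the sphere becomes uniformly quasiregular after a quasiconformal change of variable. We study this factorisation for mappings of $\R^d$, $d\geq3$, with an essential singularity at infinity. We prove that it holds for every entire mapping which is bounded on one cone and is a covering over another, with an additional smoothness hypothesis when $d=4$. For $d\neq4$ we deduce that uniformly quasiregular mappings can omit any finite set. We also prove that the factorisation fails in general. It fails for the quasiregular sine, and there is a quasimeromorphic mapping for which it fails after every quasiconformal change of coordinates in the target sphere.
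\end{adjustwidth}

\section{Introduction}

Much of the Fatou--Julia theory of rational and meromorphic functions rests on Montel's theorem. In higher dimensions these functions are replaced by quasiregular and quasimeromorphic mappings, and the corresponding normality criterion \cite{Mi} requires a common bound on the dilatations of the iterates. A mapping with such a bound is called uniformly quasiregular, or uniformly quasimeromorphic if poles are allowed. In the latter case each iterate is considered on the open set where it is defined. We refer to \cite{FM,HMM,IM,OP} for the dynamics of these mappings.

Without such a bound, the Julia set is defined through a blowing-up property. This was carried out by Bergweiler \cite{Be} for self-maps of $\Rh^d=\R^d\cup\{\infty\}$, by Bergweiler and Nicks \cite{BN} for entire mappings of transcendental type, and by Warren \cite{Wa} for mappings of transcendental type with at least one pole. Here transcendental type means that the mapping has no limit at infinity.

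The purpose of this paper is to investigate whether the growth of the dilatation is inherent in a given mapping, or can be removed by a change of variable.

\begin{defn}
A quasimeromorphic mapping $f:\R^d\to\Rh^d$ has a Sto\"ilow factorisation if $f=F\circ h$, where $h$ is a quasiconformal homeomorphism of $\R^d$ and $F$ is uniformly quasimeromorphic.
\end{defn}

This property is unaffected by composing $f$ on either side with quasiconformal homeomorphisms of $\R^d$, since quasiconformal conjugation preserves the class of uniformly quasimeromorphic mappings.

When $d=2$, Sto\"ilow's theorem always provides a factorisation with $F$ meromorphic. In every dimension, Martin and Peltonen \cite{MP} proved the analogous result for all non-constant quasiregular self-maps of $\Rh^d$, with $h$ a homeomorphism of $\Rh^d$. Their proof uses the conformal trap method of Iwaniec and Martin \cite{IM} and relies on the degree being finite. We know of no earlier result in either direction for entire mappings of transcendental type when $d\geq3$; the lack of uniformly quasiregular examples is remarked upon in \cite{BN,FN}.

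By a cone we mean a set $\{x:|x|>R,\ x/|x|\in D\}$, where $R>0$ and $D$ is an open spherical cap. We say that $f$ \emph{covers} a domain $V$ if $f^{-1}(V)\neq\varnothing$ and $f$ maps each component of $f^{-1}(V)$ homeomorphically onto $V$. It covers a cone $V$ \emph{smoothly} if, in addition, the inverse branches $g$ are $C^2$ diffeomorphisms onto their images and
\[
|x|\,\|D^2g(x)\|\leq M\|Dg(x)\|\qquad(x\in V),
\]
with $M$ independent of $g$. Our first main result is the following.

\begin{thm}\label{Factor}
Let $d\geq3$ and let $f:\R^d\to\R^d$ be a quasiregular mapping which is bounded on some cone and covers some cone. If $d=4$, suppose that it covers a cone smoothly. Then $f$ has a Sto\"ilow factorisation.
\end{thm}

Any such $f$ is of transcendental type. The theorem applies in every dimension to the Zorich map of Section~2.2, which is the analogue of the exponential function. One might expect the same conclusion for the analogue of the sine function constructed by Bergweiler and Eremenko \cite{BE}, which also covers a cone. Our second main result shows that this is false.

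\begin{thm}\label{Sine}
Let $d\geq3$ and let $f:\R^d\to\R^d$ be a quasiregular mapping which is periodic with respect to a lattice of rank $d-1$ in $\R^{d-1}\times\{0\}$. If $|f(x)|\to\infty$ as $|x_d|\to\infty$, then $f$ has no Sto\"ilow factorisation.
\end{thm}

Limits as $x_d\to\pm\infty$ are always understood to be uniform in the other coordinates. Together, the two theorems give an exact criterion for mappings of trigonometric type.

\begin{cor}
Let $d\geq3$ and let $f$ be quasiregular and periodic as in Theorem~\ref{Sine}, with limits $a_\pm\in\Rh^d$ as $x_d\to\pm\infty$. Suppose that $f$ covers a cone, smoothly if $d=4$. Then $f$ has a Sto\"ilow factorisation if and only if one of $a_+$, $a_-$ is finite.
\end{cor}

Rickman's version of Picard's theorem says that a non-constant entire quasiregular mapping omits only finitely many values. Rickman \cite{Ri85} for $d=3$, and Drasin and Pankka \cite{DP} for all $d\geq3$, showed that any finite set can be omitted. Theorem~\ref{Factor} allows us to transfer this result to the uniform setting.

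\begin{thm}\label{Picard}
Let $d=3$ or $d\geq5$, and let $P\subset\R^d$ be finite and non-empty. Then there is a uniformly quasiregular mapping $F:\R^d\to\R^d$ of transcendental type with $F(\R^d)=\R^d\setminus P$.
\end{thm}

Finally we turn to mappings with poles, as studied in \cite{Wa}. Here we may also change coordinates in the target by maps that move $\infty$, and this extra freedom removes the obstruction for the sine map. However, it does not remove every obstruction.

\begin{thm}\label{Poles}
Let $d\geq3$. Then the following hold.
\begin{description}
\item[(i)] If a quasimeromorphic mapping $f:\R^d\to\Rh^d$ covers a ball about $\infty$, then $f$ has a Sto\"ilow factorisation. Hence if $f$ covers any ball, then $A\circ f$ has one for some M\"obius map $A$.
\item[(ii)] There is a quasimeromorphic mapping $f:\R^d\to\Rh^d$, with infinitely many poles, such that $\varphi\circ f$ has no Sto\"ilow factorisation for any quasiconformal homeomorphism $\varphi$ of $\Rh^d$.
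\end{description}
\end{thm}

Part \textbf{(i)} is a straightforward adaptation of the conformal trap method, in which each orbit meets the region of non-conformality a bounded number of times. In Theorem~\ref{Factor} we cannot arrange this. Instead we correct the distortion separately along every finite itinerary. The two negative results are proved by magnifying an invariant conformal structure at a Lebesgue point, an idea used by Tukia \cite{Tu} for groups and by Martin and Mayer \cite{MM} for self-maps of the sphere. We do not know whether the exceptions made for $d=4$ are necessary. They arise only from Theorem~\ref{Handle} below.

In Section~2 we collect the tools that we need and prove Theorem~\ref{Poles}\textbf{(i)}. Section~3 contains the proof of Theorem~\ref{Factor} when a cone is covered smoothly, and Section~4 removes this hypothesis when $d\neq4$. Theorem~\ref{Picard} is deduced in Section~5. The negative results are proved in Sections~6 and~7.

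\section{Preliminary results}

\subsection{Quasiregular and quasimeromorphic mappings}

Throughout, $d\geq3$. We write $\B=B(0,1)$ and $\Pi=\{x:x_d=0\}$, and $|A|$ denotes the Lebesgue measure of a set $A$. For a ball or cube $q$, we denote by $\lambda q$ the concentric copy scaled by $\lambda$.

A continuous map $f\in W^1_{d,loc}$ on a domain in $\R^d$ is $K$-quasiregular if
\[
K^{-1}\|Df(x)\|^d\leq J_f(x)\leq K\inf_{|v|=1}|Df(x)v|^d\quad\text{a.e.}
\]
The least such $K$ is the dilatation $K(f)$. Quasimeromorphic mappings into $\Rh^d$ are defined using M\"obius charts, and quasiconformal embeddings are the injective ones. All similarities and M\"obius maps are sense-preserving. We use the following standard facts, for which \cite{Ri} is a general reference.

\begin{description}
\item[(Q1)] A non-constant quasiregular mapping is open and discrete, and images and preimages of null sets are null. Its branch set is closed and null, and the image of the branch set has topological dimension at most $d-2$.
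\item[(Q2)] Locally bounded families of $K$-quasiregular mappings are normal, and their limits are $K$-quasiregular. Suppose that $f_k\to f$ and $f$ is non-constant. Then $f_k(W)$ eventually contains any given compact subset of $f(W)$ when $W$ is open. If $f$ is injective near a closed ball, then $f_k$ is eventually injective on that ball. Further, $K$-quasiconformal embeddings $g_k:B(0,k)\to\R^d$ with $g_k(0)\to0$ and $|g_k(e_d)|=1$ have a subsequence converging, together with the inverses, to a $K$-quasiconformal homeomorphism of $\R^d$.
\item[(Q3)] Let $q$ be a ball or a cube and let $g:2q\to\R^d$ be a $K$-quasiconformal embedding. Then $g$ is quasisymmetric on $q$, and $|g(A)|/|g(q)|\leq C(|A|/|q|)^\beta$ for measurable $A\subset q$. The constants depend only on $d$ and $K$; see \cite{Ge2,Va}.
\item[(Q4)] A non-constant $1$-quasiregular mapping is M\"obius. An entire quasiregular mapping is constant if it is bounded, and is injective if it has no branch points \cite{Zo}.
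\end{description}

We shall often modify a mapping in infinitely many places at once.

\begin{lem}\label{Glue}
Let $G_j:W\to\R^d$ be $K$-quasiconformal embeddings of a domain $W\neq\R^d$, with disjoint images. Let $\psi_j$ be $K$-quasiconformal homeomorphisms of $\R^d$ equal to the identity outside a closed set $C\subset W$, and suppose that each $G_j(C)$ is closed in $\R^d$. Then the map $h$ which equals $G_j\circ\psi_j\circ G_j^{-1}$ on each $G_j(W)$, and the identity elsewhere, is a $K^3$-quasiconformal homeomorphism of $\R^d$.
\end{lem}

\begin{proof}
This is clear for finitely many indices. The maps obtained from the first $n$ indices fix the open set $G_1(W\setminus C)$ pointwise, so they lie in a compact family of $K^3$-quasiconformal homeomorphisms. They converge pointwise to $h$.
\end{proof}

The closedness hypothesis will hold in our applications because an inverse branch of a continuous map $\R^d\to\R^d$ takes closed subsets of $\R^d$ to closed subsets. Note also that if $f\circ G_j$ is the same map for all $j$, then so is $(f\circ h^{-1})\circ(G_j\circ\psi_j)$. We refer to the passage from $f$ to $f\circ h^{-1}$ as \emph{replacing $G_j$ by $G_j\circ\psi_j$}.

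\subsection{The Zorich map and power maps}

Write points of $\R^d$ as $(y,t)\in\R^{d-1}\times\R$. For $y\in[-1,1]^{d-1}$, let $\zeta(y)$ be the unit vector in the direction of $(y,\min\{\frac12,1-\max_i|y_i|\})$, and put $Z(y,t)=e^t\zeta(y)$. Repeated reflection in the faces of this beam, and in $\Pi$ in the target, gives a quasiregular mapping $Z$ of $\R^d$ onto $\R^d\setminus\{0\}$; see \cite{Zo} and \cite[I.3]{Ri}. It has period $4$ in each $y_i$, and it maps each open beam homeomorphically onto a component of $\R^d\setminus\Pi$. It is a covering map over $\R^d\setminus\Sigma$, where
\[
\Sigma=\bigcup_{i<j<d}\{x\in\Pi:x_i=\pm x_j\}
\]
is a finite union of subspaces of codimension two.

The map $Z$ is bounded for $t<0$. It covers a narrow cone about $e_d$ smoothly, since each inverse branch there is the map $(x',x_d)\mapsto(x'/(2x_d),\log|x|)$ followed by an isometry.

For odd $N$, the equation $P_N(Z(x))=Z(Nx)$ defines Mayer's power map $P_N$ of $\Rh^d$; see \cite{Ma}. We have $K(P_N)\leq K(Z)^2$, $|P_N(x)|=|x|^N$ and $P_N(sx)=s^NP_N(x)$ for $s>0$. The finite branch values of $P_N$ lie in $\Sigma$.

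\subsection{Regular embeddings of half-cylinders}

For $r>0$ put
\[
Q_r=\{(y,t):|y|<r,\ t>-r\},\qquad E(y,t)=e^t\,\frac{(2y,1-|y|^2)}{1+|y|^2},\qquad V_r=E(Q_r).
\]
Then $V_r$ is the cone of points $x$ with $|x|>e^{-r}$ making an angle less than $2\arctan r$ with $e_d$. For $\lambda>0$, the equation $\sigma_\lambda(E(x))=E(\lambda x)$ defines a quasiconformal homeomorphism $\sigma_\lambda$ of $\R^d$. Indeed, $\sigma_\lambda$ raises $|x|$ to the power $\lambda$ and acts on $x/|x|$ by a M\"obius map.

For a $C^2$ map $G$ with positive Jacobian, set
\[
H_G=\|DG\|\,\|(DG)^{-1}\|,\qquad N_G=\|(DG)^{-1}D^2G\|.
\]
We call $G$ \emph{$M$-regular} on an open set if it is injective there and $H_G,N_G\leq M$. The map $E$ is regular on each $Q_r$. By the chain rule,
\begin{equation}\label{chain}
H_{G\circ g}\leq(H_G\circ g)H_g,\qquad N_{G\circ g}\leq(N_G\circ g)H_g\|Dg\|+N_g.
\end{equation}
It follows that if $f$ covers $V_r$, then it does so smoothly if and only if the maps $g\circ E$, with $g$ an inverse branch, are $M$-regular on $Q_r$ for a common $M$.

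If $G$ is $M$-regular on a convex set containing $a$ and $x$, then Gronwall's inequality gives
\begin{equation}\label{gronwall}
\|DG(a)^{-1}DG(x)-I\|\leq e^{M|x-a|}-1.
\end{equation}
In particular, there is $c=c(M)>0$ such that if $G$ is $M$-regular on $B(a,1)$, then
\begin{equation}\label{koebe}
G(B(a,1))\supset B(G(a),c\|DG(a)\|).
\end{equation}

\subsection{Local modification of quasiconformal embeddings}

We use Sullivan's deformation theorem in the quantitative form due to Tukia and V\"ais\"al\"a. It is valid in all dimensions.

\begin{thm}[{\cite{Su}, \cite[Section~3]{TV}}]\label{Deform}
Let $W\subset\R^d$ be open, let $C\subset W$ be compact, and let $D'$ be a neighbourhood of a closed, possibly empty, set $D$. For each $K$ there exist $\varepsilon>0$ and $K'$ with the following property. If $\theta:W\to\R^d$ is a $K$-quasiconformal embedding within $\varepsilon$ of the identity and equal to it on $D'\cap W$, then $\theta$ agrees on $C$ with a $K'$-quasiconformal homeomorphism $\tilde\theta$ of $\R^d$ which has compact support in $W$ and fixes $D$ pointwise.
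\end{thm}

\begin{lem}\label{Point}
For each $K$ there exist $K'$ and $r>0$ such that, for every $K$-quasiconformal embedding $G:2\B\to\R^d$, there is a $K'$-quasiconformal homeomorphism $\psi$ with compact support in $\B$ for which $G\circ\psi$ is a similarity on $B(0,r)$.
\end{lem}

\begin{proof}
First fix one such embedding $G_0$. Let $A$ be its affine approximation at a point of $\B$ where it is differentiable with positive Jacobian. On small balls about this point, rescaled to unit size, $G_0^{-1}\circ A$ is arbitrarily close to the identity. By Theorem~\ref{Deform} we may therefore precompose $G_0$ so that it equals $A$ near this point. Precomposing further with a diffeomorphism, we obtain $\psi_0$ with compact support in $\B$ such that $G_0\circ\psi_0$ is a similarity on some ball $B(0,r)$, $r<1$.

If $G$ is close to $G_0$, apply Theorem~\ref{Deform} to $\theta=G^{-1}\circ G_0$, $W=\B$ and $C=\psi_0(\overline{B(0,r)})$. Then $G\circ\tilde\theta\circ\psi_0=G_0\circ\psi_0$ on $B(0,r)$. The embeddings $G$, normalised by similarities, form a compact family, so the lemma follows.
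\end{proof}

We also need to smooth an embedding along a segment.

\begin{thm}\label{Handle}
Let $d\neq4$ and $W=\{|y|<r,\ 0<t<1\}$. Let $G$ be a quasiconformal embedding of a neighbourhood of $\overline W$ which is a smooth embedding near the two end discs. Then there is a quasiconformal homeomorphism $\psi$ with compact support in $W$ such that $G\circ\psi$ is a smooth embedding near the segment $[0,e_d]$.
\end{thm}

This combines two known results. The smoothing theorem for handles of index one gives a topological embedding $G_1$ which equals $G$ outside a compact subset of $W$ and is a smooth embedding near $[0,e_d]$. See \cite{Mo,Mu} for $d=3$, and \cite{KS} for $d\geq5$, where the obstruction group is $\pi_1(\mathrm{TOP}/\mathrm{O})=0$. The relative approximation theorem \cite[Theorem~4.4]{TV} says that when $d\neq4$, an embedding which is locally quasiconformal near a closed set can be made locally quasiconformal everywhere without change near that set. It turns $G_1$ into a locally quasiconformal embedding $G_2$ with the same two properties, and we take $\psi=G^{-1}\circ G_2$.

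\subsection{Proof of Theorem~\ref{Poles}(i)}

Let $A$ be a M\"obius map with $A(0)=\infty$ such that $f$ covers $A(2\B)$. Apply Lemma~\ref{Point} to each map $G_j=g_j\circ A$, where the $g_j$ are the inverse branches, and replace $G_j$ by the resulting $G_j\circ\psi_j$. We may thus assume that $f$ is conformal wherever $|f|>R$, for some $R$.

Choose a ball $B(a,s)$ on which $f$ is conformal and bounded, and increase $R$ so that $|f|<R$ on it. Then $F(x)=f(a+sx/(2R))$ is conformal on $B(0,2R)$ and maps this ball into itself. Moreover, $F$ is conformal at every point which it does not map into this ball. Each orbit therefore contains at most one point at which $F$ is not conformal, and so $K(F^n)\leq K(F)$ for all $n$. \qed

\section{Proof of Theorem~\ref{Factor} when a cone is covered smoothly}

The key observation is that the distortion of a regular embedding can be removed along the axis of a half-cylinder. It is essential that the constant $2$ below does not depend on $M$.

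\begin{lem}\label{Straighten}
For each $M$ there exist $\delta\in(0,\frac15)$ and $M'$ with the following property. If $G$ is $M$-regular on $Q_2$, then there is an $M'$-bi-Lipschitz diffeomorphism $\psi$ of $\R^d$, equal to the identity outside $Q_1$, such that $x\mapsto G(\psi(\delta x))$ is $2$-regular on $Q_1$.
\end{lem}

\begin{proof}
All constants in this proof depend only on $d$ and $M$. Let $\mathcal T$ be the set of lower triangular matrices $L$ with $Le_d=e_d$, with $\|L\|\leq M$, and with diagonal entries at least $1/M$. This is a compact convex set of invertible matrices containing $I$. Fix a compact convex neighbourhood $\mathcal T'$ of $\mathcal T$ in the space of all matrices, consisting of matrices with positive determinant.

For $t>-2$ put $A(t)=DG(te_d)/|DG(te_d)e_d|$. Its singular values lie in $[1/M,M]$, and it is uniformly Lipschitz in $t$. Apply the Gram--Schmidt process to $e_d,e_{d-1},\dots,e_1$ with the inner product $\langle A(t)u,A(t)v\rangle$. This gives a uniformly Lipschitz function $L_0(t)\in\mathcal T$ such that $A(t)L_0(t)$ is orthogonal. Mollify $L_0$ at a small fixed scale, and interpolate convexly with $I$ on $[-\frac12,0]$. We obtain a smooth function $L:\R\to\mathcal T$, with uniformly bounded first and second derivatives, such that $L(t)=I$ for $t\leq-\frac12$ and
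\begin{equation}\label{axis}
\|A(t)L(t)\|\,\|(A(t)L(t))^{-1}\|\leq\tfrac32\qquad(t\geq0).
\end{equation}

Given a small $\eta>0$, choose a smooth function $s:[0,\infty)\to[0,1]$ with $s=1$ near $0$, $s=0$ on $[\eta,\infty)$ and $|rs'(r)|\leq\eta$. This is possible because $\int_0^\eta dr/r$ diverges. Define
\[
\psi(y,t)=(y,t)+s(|y|)\,(L(t)-I)(y,0).
\]
Since $(L(t)-I)e_d=0$, we have
\[
D\psi(y,t)=(1-s(|y|))I+s(|y|)L(t)+O(\eta).
\]
Fix $\eta$ so small that $D\psi$ takes values in $\mathcal T'$. By convexity, the average of $D\psi$ along any segment lies in $\mathcal T'$. Hence $\psi$ is a uniformly bi-Lipschitz diffeomorphism of $\R^d$. It is the identity outside $Q_1$ and has uniformly bounded second derivatives. By \eqref{chain}, $G\circ\psi$ is $M''$-regular on $Q_2$ for some $M''$.

Now $\psi(te_d)=te_d$ and $D\psi(te_d)=L(t)$, and each point of $Q_\delta$ is within $2\delta$ of a point $te_d$ with $t\geq0$. By \eqref{axis} and \eqref{gronwall}, $H_{G\circ\psi}\leq2$ on $Q_\delta$ if $\delta$ is small. Precomposition with $x\mapsto\delta x$ multiplies $N_{G\circ\psi}$ by $\delta$, so it remains only to require $\delta M''\leq2$.
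\end{proof}

Suppose now that $f$ is bounded on a cone and covers a cone smoothly.

\medskip
\noindent\emph{Step 1: normalisation.} Put $\rho=e^{-4}$. After precomposing with a rotation, $f$ is bounded outside $V_a$ for some large $a$. After postcomposing with a rotation, a small dilation and a map $\sigma_\lambda$, we may assume that $f$ covers $V_3$ smoothly and that $|f|<\rho$ outside $V_a$.

Let $g_j$ be the inverse branches on $V_3$. The maps $g_j\circ E$ are uniformly regular on $Q_3$ and take values in $V_a$. As they omit $0$, \eqref{koebe} gives $\|D(g_j\circ E)\|\leq C|g_j\circ E|$ on $Q_2$. On $V_a$ the function $H_{E^{-1}}$ is bounded, while $\|DE^{-1}(x)\|$ and $N_{E^{-1}}(x)$ are $O(1/|x|)$. Hence, by \eqref{chain}, the maps
\[
\gamma_j=a^{-1}E^{-1}\circ g_j\circ E:Q_2\to Q_1
\]
are uniformly regular and have uniformly bounded derivatives. Replace $f$ by $f\circ\sigma_a$. Then $|f|<\rho$ outside $V_1$, we have $f\circ E\circ\gamma_j=E$, and $\Omega:=f^{-1}(V_2)\subset V_1$ is the disjoint union of the sets $E(\gamma_j(Q_2))$.

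Choose $M_0\geq2$ such that $E$ is $M_0$-regular on $Q_1$. By \eqref{chain} there is $M$ such that $G\circ\gamma_j$ is $M$-regular on $Q_2$ whenever $G$ is $M_0$-regular on $Q_1$. Let $\delta$ and $M'$ be given by Lemma~\ref{Straighten} for this $M$, and put
\[
F_0=\sigma_{1/\delta}\circ f,\quad U=Q_{2/\delta},\quad\beta_j(x)=\gamma_j(\delta x),\quad T=U\setminus\bigcup_j\beta_j(U).
\]
Thus $\beta_j(U)\subset Q_1$, $F_0^{-1}(E(U))=\Omega$ and $|F_0|<\rho$ outside $V_1$. For a finite word $w=j_1\dots j_m$, of length $|w|=m$, let $\Gamma_w=E\circ\beta_{j_1}\circ\dots\circ\beta_{j_m}$ on $U$. Then $F_0\circ\Gamma_{jw}=\Gamma_w$. For words of a given length, the maps $\Gamma_w$ have disjoint images and a common bound on their dilatations.

\medskip
\noindent\emph{Step 2: correcting each itinerary.} We define embeddings $G_w:U\to\R^d$, each $M_0$-regular on $Q_1$, starting with $G_\varnothing=E$. Given $G_w$, apply Lemma~\ref{Straighten} to $G_w\circ\gamma_j$ to obtain $\psi_{wj}$. Put
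\[
\chi_{wj}(x)=\delta^{-1}\psi_{wj}(\delta x),\qquad G_{wj}=G_w\circ\beta_j\circ\chi_{wj}.
\]
Then $G_{wj}(x)=(G_w\circ\gamma_j)(\psi_{wj}(\delta x))$. This map is $2$-regular on $Q_1$, so the induction continues. The same formula shows that all the $G_w$ are $K_1$-quasiconformal on the whole of $U$, with $K_1$ independent of $w$.

For $m\geq1$, Lemma~\ref{Glue} provides quasiconformal homeomorphisms $\theta_m$ and $\tilde\theta_m$ of $\R^d$ such that
\[
\theta_m\circ\Gamma_w=\Gamma_w\circ\chi_w,\qquad\tilde\theta_m\circ\Gamma_{jw}=\Gamma_{jw}\circ\chi_w\qquad(|w|=m),
\]
and which are the identity elsewhere. They satisfy $F_0\circ\tilde\theta_m=\theta_m\circ F_0$. Put $\phi_m=\theta_1\circ\dots\circ\theta_m$ and $\tilde\phi_m=\tilde\theta_1\circ\dots\circ\tilde\theta_m$. By induction on $m$, the identity $\phi_m\circ\Gamma_w=G_w$ holds on $U$ if $|w|=m$, and on $T$ if $|w|<m$. In particular, the sets $G_w(T)$ with $|w|<m$ and $G_w(U)$ with $|w|=m$ form a partition of $E(U)$.

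The quasiconformal map $h_m=\tilde\phi_m\circ\phi_{m+1}^{-1}$ is the identity outside $\Omega$, and
\[
F_0\circ h_m=\phi_m\circ F_0\circ\phi_{m+1}^{-1}.
\]
The right hand side equals $G_w\circ G_{jw}^{-1}$ on $G_{jw}(T)$ if $|w|<m$, and on $G_{jw}(U)$ if $|w|=m$. These sets cover $\Omega$. Two Sobolev maps which agree on a measurable set have the same derivative almost everywhere on it, so $K(h_m)\leq K(F_0)K_1^2$ for all $m$. A subsequence of $(h_m)$ therefore converges to a quasiconformal homeomorphism $h$ of $\R^d$. The mapping $F_1=F_0\circ h$ equals $F_0$ outside $\Omega$, and
\begin{equation}\label{shift}
F_1\circ G_{jw}=G_w\quad\text{on $T$, for all $j$ and $w$.}
\end{equation}

\medskip
\noindent\emph{Step 3: the set $X=E(U)\setminus\bigcup_wG_w(T)$ is null.} Let $x\in X$. For each $m$, the point $x$ lies in some $G_{wj}(U)$ with $|w|=m$, so $x=G_w(z)$ for some $z\in Q_1$. We have $B(z,8)\subset U$ and $B(z+3e_1,1)\subset U\setminus Q_1\subset T$. By (Q3), the set $G_w(T)$ contains a ball $B_m$ of some radius $r_m$ such that $B_m\subset B(x,Cr_m)$ and $B(x,r_m/C)\subset G_w(U)$, where $C$ is independent of $m$. As $G_w$ omits $0$, the $r_m$ are bounded. As the $B_m$ are disjoint, it follows that $r_m\to0$. Thus $x$ is not a density point of $X$, and so $|X|=0$.

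\medskip
\noindent\emph{Step 4: the trap.} The ball $B(0,2\rho)$ is disjoint from $V_1$. Apply Lemma~\ref{Point} on a smaller ball where $F_1$ is injective, and then precompose with a suitable diffeomorphism. This gives a quasiconformal homeomorphism $\kappa$, supported in $B(0,2\rho)$, such that $F=F_1\circ\kappa$ is a similarity on $B(0,\rho)$. By construction,
\[
F(\R^d\setminus\Omega)\subset\R^d\setminus V_1\quad\text{and}\quad F(\R^d\setminus V_1)\subset B(0,\rho).
\]
So every iterate of $F$ has dilatation at most $K(F)^2$ almost everywhere outside $\Omega$.

By Step~3, almost every point of $\Omega$ lies in some $G_w(T)$. If $n\leq|w|$, then \eqref{shift} shows that $F^n=G_{w'}\circ G_w^{-1}$ on this set, where $w'$ is $w$ with its first $n$ letters removed. Further, $F^{|w|}$ maps the set onto $E(T)$, which lies outside $\Omega$. Hence $K(F^n)\leq K_1^2K(F)^2$ for all $n$. Since $F=\sigma_{1/\delta}\circ f\circ h\circ\kappa$, the mapping $f$ has a Sto\"ilow factorisation. \qed

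\section{Proof of Theorem~\ref{Factor} when $d\neq4$}

We reduce the general case to that of Section~3 by means of the following uniform version of Theorem~\ref{Handle}.

\begin{lem}\label{Smooth}
Let $d\neq4$. For each $K$ there exist $M$ and $r>0$ such that, for every $K$-quasiconformal embedding $G:Q_3\to\R^d$, there is an $M$-quasiconformal homeomorphism $\psi$ of $\R^d$, equal to the identity outside $Q_2$, for which $G\circ\psi$ is $M$-regular on $Q_r$.
\end{lem}

\begin{proof}
By Lemma~\ref{Point} we may assume, after increasing $K$, that $G$ is a similarity on each ball $B(ke_d,4r_0)$, $k=0,1,\dots$, where $r_0=r_0(d,K)<1/16$. We shall modify $G$ on a compact subset of each cylinder $\{|y|<r_0,\ k<t<k+1\}$. These modifications do not interact, so it suffices to treat $W=\{|y|<r_0,\ 0<t<1\}$ with uniform constants.

Consider the $K$-quasiconformal embeddings $G$ of $B(0,2)$ which are similarities on $B(0,4r_0)$ and on $B(e_d,4r_0)$, normalised by $G(0)=0$ and $|G(e_d)|=1$. They form a compact family. It is therefore enough to find constants that work for all $G$ close to a given member $G_0$.

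Let $\psi_0$ be given by Theorem~\ref{Handle} for $G_0$. Choose $r<r_0$ so that $G_0\circ\psi_0$ is a smooth embedding near the closed $r$-neighbourhood $I_r$ of $[0,e_d]$. Let $D$ and $D'$ be the unions of the closed balls about $0$ and $e_d$ of radius $2r_0$ and $3r_0$ respectively. For $G$ close to $G_0$, the similarities $G_0\circ G^{-1}$ on the two components of $G(D')$ are close to the identity. Using fixed cut-off functions, we obtain a diffeomorphism $\alpha$ of $\R^d$, $C^2$-close to the identity, with $\alpha\circ G=G_0$ on $D'$.

Now $\theta=(\alpha\circ G)^{-1}\circ G_0$ is defined on $W$, is close to the identity, and equals the identity on $D'\cap W$. The closure $C$ of $\psi_0(I_r)\setminus D$ is a compact subset of $W$. With $\tilde\theta$ from Theorem~\ref{Deform}, we have
\[
G\circ\tilde\theta\circ\psi_0=\alpha^{-1}\circ G_0\circ\psi_0\quad\text{on }I_r.
\]
So $\psi=\tilde\theta\circ\psi_0$ has the required properties, with constants independent of $G$.
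\end{proof}

Let $f$ be as in Theorem~\ref{Factor}. After postcomposition we may assume that $f$ covers $V_3$, and that $f^{-1}(V_3)$ is disjoint from a cone on which $f$ is bounded. Apply Lemma~\ref{Smooth} to each $G_j=g_j\circ E$, where the $g_j$ are the inverse branches, and replace $G_j$ by the resulting $G_j\circ\psi_j$. The new mapping covers $V_r$ smoothly and is unchanged outside $f^{-1}(V_3)$. Section~3 now applies, and this completes the proof of Theorem~\ref{Factor}. \qed

\section{Proof of Theorem~\ref{Picard}}

Any two finite subsets of $\R^d$ with the same cardinality are related by a quasiconformal homeomorphism. By Theorem~\ref{Factor}, it is therefore enough to find, for each $q\geq1$, a quasiregular mapping which omits exactly $q$ points, covers a cone and is bounded on a cone. For $q=1$ we take $Z$. For $q\geq2$ we begin with the following result. Recall that a BLD map is an open discrete map which changes the lengths of paths by a bounded factor.

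\begin{thm}[{\cite[Theorem~1.1 and Section~1.1]{DP}}]\label{DPthm}
For $d\geq3$ and $q\geq2$ there is a quasiregular mapping $f:\R^d\to\R^d$ which omits exactly $q$ points and has the following form. The set $\{|f|>1\}$ is a finite union of disjoint domains $\varphi_i(\R^{d-1}\times(0,\infty))$, where the $\varphi_i$ are quasiconformal embeddings, and $f(\varphi_i(y,t))=e^tb_i(y)$ for BLD maps $b_i:\R^{d-1}\to\partial\B$.
\end{thm}

\begin{lem}\label{Cover}
The mapping in Theorem~\ref{DPthm} can be modified, without changing its image, so that it covers a cone.
\end{lem}

\begin{proof}
Limits of translates of the $b_i$ are again BLD \cite{MV}, and so are not constant on any continuum. Hence if $D$ is a sufficiently small cap about $e_d$, then every component $C$ of every $b_i^{-1}(D)$ has diameter at most $1$. Each $b_i:C\to D$ is then proper, and the components form a locally finite family.

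Let $D_1$ be the concentric cap of half the radius. We claim that there is $r>0$ such that, for each $C$, some cap of radius $r$ in $D_1$ contains no branch value of $b_i|_C$. Otherwise, take components $C_k$ for which this fails with $r=1/k$, translate them into the closed unit ball, and pass to a limit $b$ of the translated maps. By (Q1), some closed cap in $D_1$ avoids the images of the branch points of $b$ in that ball. By (Q2) the same holds for the approximating maps, which is a contradiction.

Let $D_2$ be the cap of radius $r$ about $e_d$. For each $C$ choose a smooth isotopy $\tau_{C,t}$ of $\partial\B$, compactly supported in $D$, which is the identity for $t\leq1$, is independent of $t$ for $t\geq2$, and then takes the cap just found onto $D_2$. These isotopies and their inverses can be chosen with uniformly bounded derivatives. Redefine $f(\varphi_i(y,t))=e^t\tau_{C,t}(b_i(y))$ for $y\in C$. The new mapping is quasiregular, has the same image, and covers the cone $\{e^t\xi:t>2,\ \xi\in D_2\}$.
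\end{proof}

To obtain boundedness on a cone we shall precompose with $Z$. First we must move the preimage of a cone away from $\Sigma$.

\begin{lem}\label{Avoid}
For each $M$ there exist $r>0$ and $M'$ such that, if $G$ is $M$-regular on $Q_2$, then $G(\psi(Q_r))\cap\Sigma=\varnothing$ for some $M'$-bi-Lipschitz homeomorphism $\psi$ of $\R^d$ equal to the identity outside $Q_1$.
\end{lem}

\begin{proof}
Put $Y=G^{-1}(\Sigma)$, and let $r$ be small. For an integer $k\geq0$, let $Y_k$ be the set of points of $\{|y|<1,\ k\leq t\leq k+1\}$ within distance $4r$ of $Y$. By \eqref{gronwall}, $\|DG\|$ is comparable to a constant $\lambda$ near this cylinder. So $G(Y_k)$ lies in a ball of radius $C\lambda$ and within distance $C\lambda r$ of $\Sigma$. As $\Sigma$ has codimension two, a change of variables gives $|Y_k|\leq Cr^2$.

Let $A=\{y:|y|<\frac14\}$, with normalised Lebesgue measure. Call $(a,a')\in A\times A$ \emph{$k$-bad} if the segment from $(a,k)$ to $(a',k+1)$ passes within $2r$ of $Y$. In that case $((1-s)a+sa',k+s)\in Y_k$ for all $s$ in a subinterval of $[0,1]$ of length $r$. For each $s$, the distribution of $(1-s)a+sa'$ has density bounded independently of $s$. By Fubini's theorem, the $k$-bad pairs have measure at most $Cr$, which we may take to be less than $\frac14$.

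Call $a$ \emph{$k$-good} if the set of $a'$ with $(a,a')$ $k$-bad has measure less than $\frac12$. The $k$-good points have measure greater than $\frac12$. We can therefore choose $k$-good points $a_k$ inductively so that no pair $(a_k,a_{k+1})$ is $k$-bad. Let $a(t)$ interpolate linearly between the $a_k$, with $a(t)=a_0$ for $t\leq0$. Take a $2$-Lipschitz function $s:\R^d\to[0,1]$ equal to $1$ on $Q_{1/4}$ and to $0$ outside $Q_1$. Then $\psi(y,t)=(y+s(y,t)a(t),t)$ is uniformly bi-Lipschitz, and $\psi(Q_r)$ lies within $2r$ of the chosen segments. Hence it avoids $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Picard}]
Let $f$ be given by Lemma~\ref{Cover}. After a translation, we may assume that the value $f(0)$ is also taken at some other point. Shrink the covered cone so that it excludes this value. The modifications below then take place away from both points.

By Section~4 and postcomposition, we may assume that $f$ covers $V_2$ smoothly. Apply Lemma~\ref{Avoid} to each $G_j=g_j\circ E$, and replace $G_j$ by $G_j\circ\psi_j$. The components of $f^{-1}(V_r)$ are now simply connected domains which avoid $\Sigma$, so $Z$ covers each of them. Therefore $f\circ Z$ covers $V_r$. It is bounded on a half-space, and it omits exactly $q$ points because $f(\R^d\setminus\{0\})=f(\R^d)$.
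\end{proof}

\section{Proof of Theorem~\ref{Sine}}

We first establish the obstruction which underlies both negative results. Let $\Psi_n:\R^d\to\R^d$ be non-constant quasiregular mappings such that each $\Psi_{n+1}$ is constant on the fibres of $\Psi_n$. The iterates of a mapping form one example. We call $x$ a \emph{folding point} of $(\Psi_n)$ if, for some $K'$, there exist
\begin{description}
\item[(a)] $K'$-quasiconformal embeddings $g_k:B(0,k)\to\R^d$ with $g_k(0)=x$, whose images lie in a fixed bounded set, and
\item[(b)] $K'$-quasiregular mappings $S_k$ of a fixed ball which converge uniformly to a bounded non-constant mapping $S$ with a branch point,
\end{description}
such that for each large $k$ there is $n$ with $\Psi_n\circ g_k\circ S_k=\Psi_n\circ g_k$.

\begin{prop}\label{Rigid}
If $\sup_nK(\Psi_n)<\infty$, then the set of folding points has measure zero.
\end{prop}

\begin{proof}
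The matrix fields $\mu_n=J_{\Psi_n}^{-2/d}(D\Psi_n)^tD\Psi_n$ are uniformly bounded and uniformly positive definite. Let $\mu$ be a weak$^*$ limit in $L^\infty$ of a subsequence. Suppose that $T$ is non-constant and quasiregular on some domain, and that $\Psi_n\circ T=\Psi_n$ for some $n$, and hence for all larger $n$. With $B_T=J_T^{-1/d}DT$, the chain rule gives $B_T^t(\mu_n\circ T)B_T=\mu_n$. This relation is linear in $\mu_n$, and $B_T$ is bounded. On any ball where $T$ is injective, composition with $T$ preserves weak$^*$ convergence, by a change of variables. Hence
\begin{equation}\label{invariant}
B_T^t(\mu\circ T)B_T=\mu\quad\text{a.e.}
\end{equation}

We show that no Lebesgue point $x$ of $\mu$ is a folding point. Suppose otherwise. After a linear change of coordinates, $\mu(x)$ is a positive multiple of $I$. Put $r_k=|g_k(e_d)-x|$ and $u_k=(g_k-x)/r_k$. By (Q2) we may assume that $u_k$ converges to a homeomorphism $u$ of $\R^d$. Since the maps $r_ku_k$ are uniformly bounded, $r_k\to0$. Thus $\mu^k(z):=\mu(x+r_kz)$ tends to $\mu(x)$ locally in measure.

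The maps $T_k=u_k\circ S_k\circ u_k^{-1}$ converge locally uniformly to $T=u\circ S\circ u^{-1}$, and \eqref{invariant} gives $B_{T_k}^t(\mu^k\circ T_k)B_{T_k}=\mu^k$. Let $B$ be a sufficiently small ball about a point where $T$ is locally injective. By (Q2), the $T_k$ are eventually injective on a fixed larger ball. By (Q3) applied to their inverses, $\mu^k\circ T_k\to\mu(x)$ in measure on $B$. Hence $\|DT_k\|^d/J_{T_k}\to1$ boundedly in measure on $B$. The Jacobians $J_{T_k}$ are equi-integrable by (Q3), so
\[
\int_B\|DT\|^d\leq\liminf_{k\to\infty}\int_B\|DT_k\|^d=\lim_{k\to\infty}\int_BJ_{T_k}=\int_BJ_T.
\]
As the branch set is null, $T$ is $1$-quasiregular. By (Q4) it is M\"obius, which is impossible because $S$ has a branch point.
\end{proof}

The next lemma is a form of the porosity of the branch set; compare \cite{BH}.

\begin{lem}\label{Cubes}
Given $K$ and $N$, there exist $m\in\mathbb N$ and $\varepsilon\in(0,1)$ with the following property. Let $q$ be a closed cube, and let $g$ be a $K$-quasiregular mapping on the interior of $3q$ which takes each value at most $N$ times. Divide $q$ into $m^d$ congruent cubes $p$. Then $\diam g(p)\geq\varepsilon\diam g(q)$ for every $p$. Moreover, at least one $p$ is \emph{good}, in the sense that $3p\subset q$, $g$ is injective on $3p$, and $g(3p)\cap\Pi=\varnothing$.
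\end{lem}

\begin{proof}
We may assume that $q$ is the unit cube centred at $0$, that $g(0)=0$ and that $\diam g(q)=1$, provided that we allow $\Pi$ to be any hyperplane. These maps $g$ are locally uniformly bounded. Indeed, if $|g(x)|=R>1$, then by the maximum principle $\{|g|\geq R\}$ contains continua joining $x$ to points arbitrarily near $\partial(3q)$. The paths joining such a continuum to $q$ have modulus at least some $c>0$, locally uniformly in $x$. The $K_O$-inequality \cite[II.2.4]{Ri} then gives $c\leq CKN(\log R)^{1-d}$.

The closure of this family is thus compact and consists of non-constant mappings. For each such mapping and each hyperplane, there is a closed ball in $q$ near which the mapping is injective and avoids the hyperplane. By (Q2) the same ball serves for nearby mappings and hyperplanes, and hyperplanes far from $0$ impose no condition. So finitely many balls suffice, and this determines $m$. Compactness then provides $\varepsilon$.
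\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sine}]
Suppose that $f=F_1\circ h$ is a Sto\"ilow factorisation. Then $F=h^{-1}\circ f=h^{-1}\circ F_1\circ h$ is uniformly quasiregular. It is periodic with respect to the same lattice $\Lambda$, and it tends to $\infty$ as $|x_d|\to\infty$. We shall show that the folding points of $(F^n)$ include a set of positive measure, contrary to Proposition~\ref{Rigid}.

\medskip
\noindent\emph{Step 1: behaviour far from $\Pi$.} The induced map $\R^d/\Lambda\to\R^d$ is proper, so it has finite degree. Thus the multiplicity of $F$ on a ball is bounded in terms of the radius. Let $c_k$ be points whose distance from $\Pi$ tends to infinity, and let $\omega_k$ be the diameter of the image of the unit cube centred at $c_k$. As in the proof of Lemma~\ref{Cubes}, a subsequence of $(F(c_k+\cdot)-F(c_k))/\omega_k$ converges on $\R^d$ to a non-constant mapping fixing $0$.

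On any given ball, these maps eventually omit $-F(c_k)/\omega_k$. So by (Q2), $|F(c_k)|/\omega_k$ cannot tend to $0$. Nor can it tend to $\infty$. If it did, the horizontal hyperplane through $c_k$ would be mapped into a closed ball not containing $0$. By openness and properness, the image of the half-space beyond this hyperplane would contain the complement of that ball, and in particular would contain $0$. This is false for large $k$.

Hence $\omega_k$ is comparable to $|F(c_k)|$. Further, the maps $F(c_k+\cdot)/|F(c_k)|$ have a subsequence converging to a non-constant $\Lambda$-periodic mapping which omits $0$.

Let $M(t)=\max\{|F(x)|:0\leq x_d\leq t\}$. For large $t$ this maximum is attained where $x_d=t$, and by the above $|F|$ is comparable to $M(t)$ on that hyperplane. There is $L$ such that $M(t+L)\geq2M(t)$ for all $t\geq L$, as otherwise one of the limits above would be bounded, contrary to (Q4). The same reasoning applies below $\Pi$. So there is $\eta>0$ such that
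\begin{equation}\label{growth}
\diam F(q)\geq e^{\eta t}
\end{equation}
whenever $t$ is large and $q$ is a unit cube whose centre is at distance at least $t$ from $\Pi$.

\medskip
\noindent\emph{Step 2: a set of positive measure.} We follow the scheme of McMullen's proof \cite{Mc} that the Julia sets of the sine family have positive area. Let $t_n=t_0+n$, where $t_0$ is large, and tile $\R^d$ by unit cubes. We select pairs $(q,g)$ of level $n$. In each, $q$ is a cube of the tiling with centre $c$, the ball $B(c,t_n)$ avoids $\Pi$, and $g$ is an inverse branch of $F^n$ on this ball. At level $0$ we take a single pair, with $g$ the identity. At level $n+1$ we take all such pairs of the form $(q',g\circ g')$, where $(q,g)$ has level $n$ and $g'$ is an inverse branch of $F$ with image in $q$.

Let $A_n$ be the union of the sets $g(q)$ of level $n$. Then $A_{n+1}\subset A_n$. Distinct pairs of one level give sets which overlap only in null sets, since two inverse branches on a ball which agree at a point are equal.

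Fix a pair $(q,g)$ of level $n$. Apply Lemma~\ref{Cubes} to $F$ on $q$, then on each subcube that is not good, and so on for $k$ generations. The good cubes $p$ so obtained cover $q$ up to a set of measure at most $(1-m^{-d})^k$. By (Q3) and \eqref{growth}, $F(3p)$ contains the neighbourhood of $F(p)$ of radius $c_1\varepsilon^ke^{\eta t_n}$, for some $c_1>0$. Take $k$ to be the integer part of $\eta t_n/(2\log(1/\varepsilon))$. If $t_0$ is large, then this radius exceeds $t_{n+1}+\sqrt d$. It follows that $g(p)\subset A_{n+1}$.

The branches $g$ are uniformly quasiconformal, because $F$ is uniformly quasiregular. So (Q3) gives $|g(q)\setminus A_{n+1}|\leq Ce^{-c_2t_n}|g(q)|$, with constants $C$ and $c_2>0$ independent of $n$ and $t_0$. Therefore $|A_{n+1}|\geq(1-Ce^{-c_2t_n})|A_n|$, and $A=\bigcap_nA_n$ has positive measure when $t_0$ is large.

\medskip
\noindent\emph{Step 3: every $x\in A$ is a folding point.} Put $x_n=F^n(x)$. Choose a pair $(q,g)$ of level $n$ with $x\in g(q)$, and set $g_n(z)=g(x_n+z)$. These maps satisfy \textbf{(a)}. By Step~1, a subsequence of $\Phi_n=F(x_n+\cdot)/|F(x_n)|$ converges to a non-constant periodic mapping $\Phi$. As $\Phi$ is not injective, it has a branch point $z_0$, by (Q4).

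The image of $\Phi$ contains a horizontal $(d-1)$-dimensional disc about $\Phi(z_0)$. By (Q1), this disc does not consist entirely of branch values. So there exist $v\in\Pi$ and a point $z_1$, near which $\Phi$ is injective, with $\Phi(z_1)=\Phi(z_0)+v$. Since $|F(x_n)|\to\infty$, we can choose $\lambda_n\in\Lambda$ with $\lambda_n/|F(x_n)|\to v$. Using the inverse branches with values near $z_1$, define on a small ball about $z_0$
\[
S_n=\Phi_n^{-1}\circ\big(\Phi_n+\lambda_n/|F(x_n)|\big),\qquad S=\Phi^{-1}\circ(\Phi+v).
\]
Then $S_n\to S$ along the subsequence, and $z_0$ is a branch point of $S$. Finally, $F(x_n+S_n(z))=F(x_n+z)+\lambda_n$. By periodicity, $F^{n+2}\circ g_n\circ S_n=F^{n+2}\circ g_n$, as required.
\end{proof}

\section{Proof of Theorem~\ref{Poles}(ii)}

Let $z_0$ be a branch point of $Z$ with $|Z(z_0)|=1$, and put $b=Z(z_0)\in\Pi$. Choose a subspace $L$ of codimension two which contains $b+e_d$ and is orthogonal to $b-e_d$. The rotation $\iota$ through $\pi$ about $L$ interchanges $b$ and $e_d$. Let $W$ be the winding map which doubles angles about $L$, so that $W\circ\iota=W$. Since $Z$ is injective near $0$ and $Z(0)=e_d$, the mapping $S=Z^{-1}\circ\iota\circ Z$ is defined near $z_0$. It is branched at $z_0$, and
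\begin{equation}\label{fold}
W\circ Z\circ S=W\circ Z.
\end{equation}
For odd $N$ put $R_N=W\circ P_N$. These self-maps of $\Rh^d$ have a common bound on their dilatations, and they satisfy $|R_N(x)|=|x|^N$ and $R_N(sx)=s^NR_N(x)$ for $s>0$.

Let $\mathcal N(K)$ be the compact family of $K$-quasiconformal homeomorphisms $\chi$ of $\R^d$ with $\chi(0)=0$ and $|\chi(e_d)|=1$. Given odd integers $N_n$ and maps $\chi_n\in\mathcal N(K)$, let $\Psi_0$ be the identity and put
\begin{equation}\label{tower}
\Psi_n=\chi_n^{-1}\circ R_{N_n}\circ\Psi_{n-1}.
\end{equation}

\begin{lem}\label{Tower}
For each $K$ there is a sequence $(N_n)$ such that $\sup_nK(\Psi_n)=\infty$ for every choice of the maps $\chi_n\in\mathcal N(K)$.
\end{lem}

\begin{proof}
Take $N_1=1$, and suppose that $N_1,\dots,N_n$ have been chosen. The possible maps $\Psi_n$ form a compact family of non-constant quasiregular mappings. For each of them, the branch set and the preimage of $\Pi$ are closed null sets. By (Q2) and compactness, there is $\varepsilon_n\in(0,1)$ such that the following holds for each $\Psi_n$ and all $x\in\B$ outside a set of measure at most $2^{-n}$. The ball $B(\Psi_n(x),\varepsilon_n|\Psi_n(x)|)$ is non-empty and avoids $\Pi$, and it carries an inverse branch of $\Psi_n$ which has values in $2\B$ and takes the centre to $x$. There is $C\geq1$ such that $|Z(c+z)-Z(c)|\leq C|z||Z(c)|$ for all $c$ and all $|z|\leq1$. We choose $N_{n+1}>Cn/\varepsilon_n$.

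Now fix the maps $\chi_n$ and suppose that $\sup_nK(\Psi_n)<\infty$. By the Borel--Cantelli lemma, almost every $x\in\B$ has the property above for all large $n$. For such $x$, write $\Psi_n(x)=Z(c_n/N_{n+1})$. The map $z\mapsto Z((c_n+z)/N_{n+1})$ takes $B(0,n)$ into the ball above, and it is injective there because that ball avoids $\Pi$. Composing it with the inverse branch of $\Psi_n$, we obtain uniformly quasiconformal embeddings $g_n:B(0,n)\to2\B$ with $g_n(0)=x$ and
\[
\Psi_{n+1}(g_n(z))=\chi_{n+1}^{-1}\big(W(Z(c_n+z))\big).
\]
There are points $c_n'\in[0,4]^{d-1}\times\{0\}$ such that $Z(c_n+\cdot)$ is a positive multiple of $Z(c_n'+\cdot)$. By \eqref{fold}, the maps $S_n(z)=S(z+c_n')-c_n'$ satisfy $\Psi_{n+1}\circ g_n\circ S_n=\Psi_{n+1}\circ g_n$. Passing to a subsequence along which $c_n'$ converges, we see that $x$ is a folding point. This contradicts Proposition~\ref{Rigid}.
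\end{proof}

Next we construct a mapping which contains each $R_N$ in a dense set of positions. Fix a countable dense set $\mathcal R$ of rotations of the sphere $\Rh^d$.

\begin{lem}\label{Universal}
There exist a quasimeromorphic mapping $f:\R^d\to\Rh^d$ with infinitely many poles, a M\"obius map $\alpha_0$ and a constant $K_1$ with the following property. For each odd $N$ and each $\varrho\in\mathcal R$ there is a $K_1$-quasiconformal embedding $\theta_{N,\varrho}:\B\to\R^d$ such that
\[
f\circ\theta_{N,\varrho}=\varrho\circ\alpha_0\circ R_N.
\]
Moreover, each bounded set meets only finitely many of the sets $\theta_{N,\varrho}(\B)$.
\end{lem}

\begin{proof}
The finite branch values of every $R_N$ lie in the closed null set $W(\Sigma)\cup L$. Choose an open ball $B_0$ such that $2B_0$ avoids this set and $\overline\B$. By Gehring's extension theorem \cite{Ge1}, a $K$-quasiconformal embedding of $2B_0$ agrees on $B_0$ with a $K'(d,K)$-quasiconformal homeomorphism of $\Rh^d$. So there are uniformly quasiconformal homeomorphisms $h_N$ of $\Rh^d$ which agree on $B_0$ with inverse branches of $R_N$. The map $\tilde R_N=R_N\circ h_N$ is the identity on $B_0$. As its degree is at least two, it also maps some domain disjoint from $B_0$ homeomorphically onto $B_0$.

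For a M\"obius map $\alpha$, let $B_\alpha$ be the closed ball $\alpha(\Rh^d\setminus B_0)$. Suppose that a quasimeromorphic mapping $g$ is injective on a domain $D$, with $g(D)\supset B_\alpha$. Replacing $g$ on $D$ by $\alpha\circ\tilde R_N\circ\alpha^{-1}\circ g$ changes it only on a compact subset of $D$, and increases the dilatation there by a bounded factor. We call this \emph{inserting $(N,\alpha)$}. Afterwards, some subdomain of $D$ is mapped homeomorphically onto $\Rh^d\setminus B_\alpha$.

Choose $\alpha_1$ and $\alpha_2$ so that $B_{\alpha_1}$ and $B_{\alpha_2}$ are disjoint compact subsets of $\{x_d>0\}$. Starting with $Z$, insert $(1,\alpha_1)$ in infinitely many beams and $(1,\alpha_2)$ in infinitely many others. The resulting mapping $f_0$ is injective on each member of a locally finite family of disjoint domains, and infinitely many of these are mapped onto each of $\Rh^d\setminus B_{\alpha_1}$ and $\Rh^d\setminus B_{\alpha_2}$.

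Choose $\alpha_0$ with $B_{\alpha_0}$ so small that no rotation of it meets both $B_{\alpha_1}$ and $B_{\alpha_2}$. For each pair $(N,\varrho)$, insert $(N,\varrho\circ\alpha_0)$ in a member $D$ of this family, using a different member each time. This defines $f$, which has a pole in each domain used. Since $R_N(\B)=\B$ is disjoint from $B_0$, so is $h_N^{-1}(\B)$. We may therefore take $\theta_{N,\varrho}=(f_0|_D)^{-1}\circ\varrho\circ\alpha_0\circ h_N^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Poles}\textup{(ii)}]
Let $f$ be given by Lemma~\ref{Universal}, and suppose that the assertion fails. After a conjugation, there is then a quasiconformal homeomorphism $\varphi$ of $\Rh^d$ such that all iterates of $F=\varphi\circ f$ are $K$-quasimeromorphic, for some $K$. Put $K_2=K_1K(\varphi)$, and let $(N_j)$ be given by Lemma~\ref{Tower} for $K_2$.

The spherical diameters of the sets $\varphi^{-1}(\theta_{N,\varrho}(\B))$ tend to zero. After discarding finitely many pairs $(N,\varrho)$, they are all less than half the distance from $\alpha_0(0)$ to the complement of $\alpha_0(\B)$. For each $N$, the remaining rotations are still dense.

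Fix $n$ and a small $s>0$. We choose rotations $\varrho_j$ and numbers $s_j\in(0,1)$ for $j=n,n-1,\dots,1$, writing $\theta_j=\theta_{N_j,\varrho_j}$. Take any $\varrho_n$, and let $s_n=s$. Given $\varrho_{j+1}$ and $s_{j+1}$, choose $\varrho_j$ so close to a rotation taking $\alpha_0(0)$ to $\varphi^{-1}(\theta_{j+1}(0))$ that the $K_2$-quasiconformal embedding
\[
\xi_j=(\varphi\circ\varrho_j\circ\alpha_0)^{-1}\circ\theta_{j+1}
\]
maps $\B$ into $\B$ and satisfies $|\xi_j(0)|\leq s|\xi_j(s_{j+1}e_d)|$. Then put
\[
s_j=|\xi_j(s_{j+1}e_d)|^{1/N_j},\qquad\chi_{j,s}(x)=s_j^{-N_j}\xi_j(s_{j+1}x).
\]
By the homogeneity of $R_{N_j}$, we have
\begin{equation}\label{step}
F(\theta_j(s_jx))=\theta_{j+1}\big(s_{j+1}\,\chi_{j,s}^{-1}(R_{N_j}(x))\big)
\end{equation}
wherever both sides are defined.

Let $s\to0$. The maps $\xi_j$ belong to an equicontinuous family, so downward induction shows that every $s_j$ tends to $0$. Also $|\chi_{j,s}(0)|\leq s$ and $|\chi_{j,s}(e_d)|=1$. By (Q2), along a subsequence we have $\chi_{j,s}\to\chi_j\in\mathcal N(K_2)$ for each $j<n$. By \eqref{step}, for $j<n$ the map $\Psi_j$ in \eqref{tower} is the locally uniform limit of
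\[
x\mapsto s_{j+1}^{-1}\,\theta_{j+1}^{-1}\big(F^j(\theta_1(s_1x))\big).
\]
Hence $K(\Psi_j)\leq KK_1^2$ for all $j<n$.

The maps $\chi_j$ depend on $n$. Since $\mathcal N(K_2)$ is compact, a diagonal argument as $n\to\infty$ gives an infinite sequence $(\chi_j)$ in $\mathcal N(K_2)$ for which $K(\Psi_j)\leq KK_1^2$ for all $j$. This contradicts Lemma~\ref{Tower}, and the proof is complete.
\end{proof}

\end{document}
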